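\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{wide,labelindent=0pt,label={\upshape(\roman*)}}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\osc}{osc}

\title{Korevaar-Schoen spaces with different exponents:\\ common cores, energy measures and Lipschitz functions on fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the intersection of the Korevaar-Schoen spaces $W^{1,p}$ and $W^{1,q}$ on Ahlfors $d_h$-regular spaces which satisfy Poincar\'e and capacity estimates with walk dimensions $\beta_r>d_h-1$. The intersection contains only constants if the graph of $r\mapsto\beta_r$ passes below its chord over $[p,q]$. Apart from countably many exponents, it is dense in both spaces if the graph stays above the chord without tangency. Both cases occur on the Sierpi\'nski carpet, which answers a question of Murugan and Shimizu. We also show that, for all but countably many $p$, the walk dimension is differentiable at $p$ and the $p$-energy measures have dimension $d_h-\beta_p+p\beta_p'$. As a further application of the method, Euclidean Lipschitz functions form a core for the standard Dirichlet form on the Sierpi\'nski gasket.
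\end{abstract}

\tableofcontents

\section{Introduction}

Sobolev spaces can be defined without derivatives, by requiring that averaged increments decay at the critical rate. On an Ahlfors $d_h$-regular space $(X,d,m)$, the Korevaar-Schoen space $W^{1,p}$ consists of the functions $f\in L^p(X,m)$ for which
\[
E_p(f,\eps)=\frac1{\eps^{\beta_p}}\int_X\frac1{m(B(x,\eps))}\int_{B(x,\eps)}|f(x)-f(y)|^p\,dm(y)\,dm(x)
\]
stays bounded as $\eps\to0$, see \cite{KoS,Bau}. The critical exponent $\beta_p$ is called the $p$-walk dimension. Such spaces and their $p$-energies are now available on many fractals \cite{HPS,CGQ,Kig,MS,Mur}. However, the constructions treat one exponent at a time, and they do not tell how the resulting spaces are related.

In the Euclidean setting the relation is provided by the gradient. Baudoin, Chen and Yang \cite{BCY} showed that the same is true on local trees with uniform volume growth, following the case of the Vicsek set \cite{BC}. There, for every $p>1$, the Korevaar-Schoen energy is comparable to $\int|\partial f|^pd\nu$, where neither the weak gradient $\partial f$ nor the length measure $\nu$ depends on $p$. Their proof rests on a single family of cutoff functions which has the optimal energy for all exponents.

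On fractals with loops at all scales no such structure is known, and the optimal cutoff functions change with $p$. For the Sierpi\'nski carpet, Murugan and Shimizu \cite[Section 10]{MS} asked whether $W^{1,p}\cap W^{1,q}$ contains a non-constant function when $p\ne q$, and whether the $p$- and $q$-energy measures are mutually singular. The closest earlier results suggest that different exponents are incompatible. Anttila, Eriksson-Bique and Shimizu \cite{AES} found Laakso-type spaces on which all these intersections reduce to the constants. Kajino and Shimizu proved the mutual singularity of the energy measures on highly symmetric finitely ramified fractals such as the gasket, see \cite{KS}. To our knowledge, the intersection had not been determined for any pair of distinct exponents on the carpet.

The aim of this paper is to show that these questions are governed by the shape of the function $r\mapsto\beta_r$. We assume Poincar\'e and capacity estimates with $\beta_r>d_h-1$ (Section \ref{s:assumptions}), but neither self-similarity nor symmetry. The results concern \emph{regular} exponents (Definition \ref{d:regular}); all but countably many exponents are regular.

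Our first main result is a criterion for the intersection (Theorem \ref{t:chord}). Let $p<q$ be regular and let $\ell$ be the affine function which agrees with $\beta$ at $p$ and $q$. If $\beta_r<\ell(r)$ for some $r\in(p,q)$, H\"older's inequality shows that $W^{1,p}\cap W^{1,q}$ contains only constants. We prove that, up to tangency, this is the only obstruction:
\[
\beta>\ell\ \text{ on }(p,q),\quad \beta'_p>\ell'>\beta'_q
\quad\Longrightarrow\quad
W^{1,p}\cap W^{1,q}\text{ is dense in }W^{1,p}\text{ and in }W^{1,q}.
\]
The proof constructs cutoff functions which are optimal for both exponents, up to a constant. They are obtained by successive refinements. Each refinement is optimal for an intermediate exponent, which is chosen according to the slope that the function has reached at that place and scale.

Our second main result describes $p$-harmonic functions at exponents close to $p$, and supplies the endpoint estimates for this construction. At every regular $p$ the function $\beta$ is differentiable, and the $r$-th moments of the oscillations of equilibrium potentials follow the tangent to $\beta$ at $p$ (Theorem \ref{t:moments}). It follows that all nonzero $p$-energy measures have Hausdorff dimension
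\[
D_p=d_h-\beta_p+p\beta'_p
\]
(Theorem \ref{t:dimension}). In particular the $p$- and $q$-energy measures are mutually singular when $D_p\ne D_q$. On local trees the formula gives $1$, the dimension of the length measure.

We then turn to the two classical examples. On the Sierpi\'nski carpet we show that $\beta$ is neither convex nor concave. As a consequence, the intersection is trivial when $p$ is close to $1$ and $q$ is large, but it is dense for sets of $p$ and $q$ of positive measure. For those $p$, even the Lipschitz functions in $W^{1,p}$ are dense (Theorem \ref{t:carpet}). On the Sierpi\'nski gasket this happens at $p=2$: the Euclidean Lipschitz functions of finite energy form a core for the Dirichlet form of Brownian motion (Theorem \ref{t:gasket}). This may be unexpected, since the walk dimension is larger than $2$ and the energy measures are singular \cite{Kus}. Related questions on the values of $\beta_p$ and on the H\"older regularity of functions of finite energy are studied in \cite{Yan,AA}.

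We do not settle the case where the chord is tangent to the graph, nor the singularity of energy measures when $D_p=D_q$. On the carpet the argument does not give a numerical pair with dense intersection.

The paper is organized as follows. Section 2 contains the assumptions and the basic properties of the Sobolev spaces. Section 3 studies equilibrium potentials and energy measures. Section 4 proves the criterion for intersections. Section 5 treats the carpet and the gasket.

\section{Sobolev spaces and walk dimensions}

\subsection{Graph approximations and assumptions}\label{s:assumptions}

Throughout, $(X,d)$ is a compact geodesic space of diameter $1$, and $m$ is a Borel measure with $m(B(x,R))\simeq R^{d_h}$ for $0<R\le1$. Balls are open. The conjugate exponent of $r$ is $r'$.

Let $\delta_j=2^{-j}$ and let $V_0\subset V_1\subset\cdots$ be maximal $\delta_j$-separated sets. We fix Borel nearest point maps $\pi_j:X\to V_j$, so that $d(z,\pi_jz)<\delta_j$. Two points of $V_j$ are adjacent, $y\sim z$, if $0<d(y,z)\le3\delta_j$. These graphs have uniformly bounded degree. For $u:V_j\to\mathbb R$ we denote by $|\nabla u|(e)$ the absolute increment along an edge $e$, and set
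\[
\E_{j,r}(u;B)=\sum_{y\in V_j\cap B}\ \sum_{z\sim y}|u(y)-u(z)|^r,\qquad \E_{j,r}(u)=\E_{j,r}(u;X).
\]
Following geodesics towards $z$, one sees that $V_j\cap B(z,R)$ is connected if $R\ge\delta_j$. Hence, for $A\ge1$,
\begin{equation}\label{e:osc}
\big(\osc_{V_j\cap B(z,A\delta_j)}u\big)^r\le C\,\E_{j,r}(u;B(z,A\delta_j)),
\end{equation}
where $C$ depends on $A$ and is locally bounded in $r$.

We fix an open interval $I\subset(1,\infty)$ and assume that for every $r\in I$ there are $\beta_r>d_h-1$ and $C_r\ge1$ with the following two properties, for all $j\ge0$, $x\in X$ and $R\ge\delta_j$. We write $\gamma_r=\beta_r-d_h$.

\medskip
\noindent\textbf{Poincar\'e inequality.} \emph{For every $u:V_j\to\mathbb R$,}
\[
\inf_{c\in\mathbb R}\sum_{y\in V_j\cap B(x,R)}|u(y)-c|^r\le C_r(R/\delta_j)^{\beta_r}\,\E_{j,r}(u;B(x,C_rR)).
\]
\noindent\textbf{Capacity estimate.} \emph{There is $\varphi:V_j\to\mathbb R$ with}
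\[
1_{B(x,R)}\le\varphi\le1_{B(x,2R)},\qquad \E_{j,r}(\varphi)\le C_r(R/\delta_j)^{-\gamma_r}.
\]

\begin{definition}\label{d:regular}
An exponent $p\in I$ is regular if $\liminf_{r\to p,\,r\ne p}C_r<\infty$.
\end{definition}

\begin{lemma}\label{l:beta}
All but countably many exponents are regular. The function $\beta$ is nondecreasing and locally Lipschitz.
\end{lemma}

\begin{proof}
An exponent which is not regular is an isolated point of one of the sets $\{r:C_r\le n\}$, $n\in\mathbb N$. Next, fix two balls of radius $1/4$ whose centers are at distance $1$. By the assumptions, the least $r$-energy of a function $V_N\to[0,1]$ equal to $0$ on one ball and to $1$ on the other is comparable to $2^{-N\gamma_r}$. Since increments are at most $1$, $\beta_r$ is nondecreasing. By H\"older's inequality, $\beta_r/r$ is nonincreasing. These two facts give the Lipschitz bound.
\end{proof}

Both assumptions are quantitatively stable under rough isometries of graphs of bounded degree, by the standard discretization arguments of \cite{CS}. They can therefore be checked on the usual cell graphs. Fractals are given their geodesic metric, normalized to have diameter $1$; for carpets and the gasket it is equivalent to the Euclidean metric.

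\begin{example}[Local trees]
If $X$ is a local tree, then $\beta_r=d_h+r-1$. The Poincar\'e inequality is H\"older's inequality along paths, and the capacity estimate follows from the cutoff functions of \cite[Lemma 3.3]{BCY}.
\end{example}

\begin{example}[Carpets]\label{ex:carpet}
Every generalized Sierpi\'nski carpet satisfies the two estimates for all $r>1$, with $\beta_r\ge r$; see \cite[Theorem 1.2, Proposition 2.4, Remark 2.5, Lemma 2.8]{Mur}, and \cite{MS} for the standard carpet. One can thus take $I=(\max(1,d_h-1),\infty)$. For the standard carpet, $I=(1,\infty)$ and $\beta_r=\log_3(8\rho_r)$, where the $r$-capacity between opposite sides of the graph of level $n$ cells, joined when they share a side, is comparable to $\rho_r^{-n}$.
\end{example}

\begin{example}[Sierpi\'nski gasket]\label{ex:gasket}
For every $r>1$ there is a permutation invariant norm on $\mathbb R^3$ modulo constants whose $r$-th power is reproduced by minimal extension to the next level, with a factor $\rho_r>1$, see \cite{HPS,CGQ}. Up to normalization, any such norm is within an absolute factor of the Euclidean one. Minimal extension gives the capacity estimate, and summing increments over nested cells gives the Poincar\'e inequality, with $\beta_r=\log_2(3\rho_r)$ and constants locally bounded in $r$. Thus $I=(1,\infty)$ and every exponent is regular.
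\end{example}

\subsection{Korevaar-Schoen spaces}

For $r\in I$ and $f\in L^r(X,m)$ consider the measure
\[
d\Gamma_{r,\eps}\langle f\rangle(x)=\frac{1}{\eps^{\beta_r}m(B(x,\eps))}\Big(\int_{B(x,\eps)}|f(x)-f(y)|^rdm(y)\Big)dm(x),
\]
whose mass is $E_r(f,\eps)$. The space $W^{1,r}$ is the Banach space defined by the norm $\|f\|_{L^r}+\sup_{\eps\le1}E_r(f,\eps)^{1/r}$. An \emph{$r$-energy measure} of $f\in W^{1,r}$ is a weak limit point of $\Gamma_{r,\eps}\langle f\rangle$ as $\eps\to0$. The next two lemmas are standard, compare \cite{Bau,BCY,MS}. We write $O^t$ for the $t$-neighborhood of $O$.

\begin{lemma}\label{l:WM}
If $u:V_N\to\mathbb R$, $\delta_N\le\eps\le1$ and $O$ is open, then
\begin{equation}\label{e:transfer}
\Gamma_{r,\eps}\langle u\circ\pi_N\rangle(O)\le C2^{N\gamma_r}\E_{N,r}(u;O^{C\eps}).
\end{equation}
Moreover $\sup_{\eps\le1}E_r(f,\eps)\le C\liminf_{\eps\to0}E_r(f,\eps)$ for $f\in L^r$, and $W^{1,r}$ is reflexive.
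\end{lemma}

\begin{proof}
Cover $O$ by balls of radius $\eps$ with $\eps$-separated centers, apply the Poincar\'e inequality to the tripled balls, and sum. This gives \eqref{e:transfer}. If $u_N(y)$ is the mean of $f$ on $B(y,\delta_N)$, then $u_N\circ\pi_N\to f$ in $L^r$ and $2^{N\gamma_r}\E_{N,r}(u_N)\le CE_r(f,t)$ for $5\delta_N\le t\le10\delta_N$. The second assertion follows. Finally, an ultralimit of $(\|f\|_{L^r}^r+E_r(f,\eps))^{1/r}$ as $\eps\to0$ is an equivalent norm which satisfies Clarkson's inequalities.
\end{proof}

For $x\in V_k$, a \emph{$(k,x)$-cutoff} is a function $\varphi$, on $X$ or on some $V_N$, with $1_{B(x,\delta_k)}\le\varphi\le1_{B(x,8\delta_k)}$. It is \emph{tight} if it vanishes outside $B(x,6\delta_k)$.

\begin{lemma}\label{l:density}
Suppose that for all $k$, $x\in V_k$ and $N\ge k+4$ we are given $(k,x)$-cutoffs $\varphi^N_{k,x}$ on $V_N$ with $\E_{N,p}(\varphi^N_{k,x})\le C2^{-(N-k)\gamma_p}$. Let $\varphi_{k,x}$ be a weak$^*$ limit point of $\varphi^N_{k,x}\circ\pi_N$ in $L^\infty$. Then the functions
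\[
\psi_{k,x}=\varphi_{k,x}\Big/\sum_{x'\in V_k}\varphi_{k,x'}
\]
belong to $W^{1,p}$ and span a dense subspace.
\end{lemma}

\begin{proof}
By \eqref{e:transfer} and weak lower semicontinuity, $E_p(\varphi_{k,x},\eps)\le C2^{k\gamma_p}$ for all $\eps$. The denominator is at least $1$, so $\psi_{k,x}\in W^{1,p}$. Let $f\in W^{1,p}$, let $a_x$ be its mean on $B(x,\delta_k)$, and put $f_k=\sum_xa_x\psi_{k,x}$. Then $f_k\to f$ in $L^p$. Since $\sum_x(a_x-f_k(z'))\varphi_{k,x}(z')=0$, for a.e. $z,z'$ with $d(z,z')<\delta_k$ we have
\[
|f_k(z)-f_k(z')|\le\sum_xo_x|\varphi_{k,x}(z)-\varphi_{k,x}(z')|,\qquad o_x=\max_{d(x,x')\le19\delta_k}|a_x-a_{x'}|.
\]
The number of nonzero terms is bounded. Therefore, for $k\ge5$,
\[
\limsup_{\eps\to0}E_p(f_k,\eps)\le C2^{k\gamma_p}\sum_xo_x^p\le CE_p(f,21\delta_k).
\]
By Lemma \ref{l:WM}, $f_k$ is bounded in $W^{1,p}$ and converges weakly to $f$. Mazur's lemma concludes.
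\end{proof}

\section{Equilibrium potentials and energy measures}

Fix $p\in I$. For $x\in V_k$ and $N\ge k+4$ consider the plates
\[
F_1=V_N\cap B(x,2\delta_k),\qquad F_0=V_N\cap\bigcup_{z\notin B(x,6\delta_k)}B(z,2\delta_k).
\]
The \emph{$p$-potential} of $(k,x)$ is the minimizer $h$ of $\E_{N,p}$ with $h=1$ on $F_1$ and $h=0$ on $F_0$. It is a tight $(k,x)$-cutoff. Its energy is distributed according to the measure $\mu(B)=\E_{N,p}(h;B)$, which is carried by $B(x,9\delta_k)$. With $c_j=2^{-(N-j)\gamma_p}$, the capacity estimate gives $\mu(X)\le Cc_k$. If $F_0$ is empty, then $h=1$ and the estimates below are trivial, so we disregard this case. \emph{No constant in this section depends on $k$, $x$ or $N$, unless stated.}

\subsection{Oscillations and fluxes}

Orient the edges in the direction in which $h$ increases. By the Euler-Lagrange equation, $|\nabla h|^{p-1}$ is an acyclic flow from $F_0$ to $F_1$. It is thus a superposition of paths: there is a finite measure $\Pi$ on paths from $F_0$ to $F_1$ along which $h$ increases, such that the paths using an edge $e$ have mass $|\nabla h|(e)^{p-1}$. For $z\in X$ and $j\le N$ define
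\begin{equation}\label{e:omega}
\omega_j(z)=\osc_{V_N\cap B(z,12\delta_j)}h,\qquad J_j(z)=\Pi\big(\text{paths which meet }B(z,4\delta_j)\big).
\end{equation}
The increments of $h$ along one such path inside $B(z,4\delta_j)$ add up to at most $\omega_j(z)$. Hence
\begin{equation}\label{e:power}
\mu(B(z,\delta_j))\le2J_j(z)\,\omega_j(z).
\end{equation}

We test $\omega$ with the Poincar\'e inequality and $J$ with the capacity estimate, at an exponent $r$ which may differ from $p$. The first argument is the chaining method of Heinonen and Koskela \cite{HK}.

\begin{lemma}\label{l:test}
Let $r\in I$, $z\in X$ and $k+4\le i\le j\le N$. Then
\begin{equation}\label{e:test}
\omega_i(z)^r\le C2^{(j-i)\gamma_r}\sum_y\omega_j(y)^r,\qquad
J_i(z)\le C2^{-(j-i)\gamma_r/r}\Big(\sum_yJ_j(y)^{r'}\Big)^{1/r'},
\end{equation}
where $y$ runs over $V_j\cap B(z,A\delta_i)$. The constants $A,C$ stay bounded when $r$ stays in a compact subset of $I$ and $C_r$ stays bounded.
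\end{lemma}

\begin{proof}
Put $\Theta(B)=\sum_{y\in V_j\cap B}\omega_j(y)^r$, so that $\E_{j,r}(h|_{V_j};B)\le C\Theta(B)$. Let $h_*$ be the mean of $h$ on $V_j\cap B(z,18\delta_i)$. For $w\in V_N\cap B(z,16\delta_i)$, compare the successive means of $h$ on $V_j\cap B(w,2\delta_l)$, $i\le l\le j$, by the Poincar\'e inequality. The last mean differs from $h(w)$ by at most $\omega_j(\pi_jw)$. We get
\begin{equation}\label{e:chain}
|h(w)-h_*|\le C\sum_{l=i}^j\Big(2^{(j-l)\gamma_r}\Theta(B(w,C\delta_l))\Big)^{1/r}.
\end{equation}
Let $w_0\in V_N\cap B(z,12\delta_i)$. The component of $\{h\ge h(w_0)\}$ containing $w_0$ meets $F_1$, since otherwise lowering $h$ slightly on it would decrease the energy. Every component of a plate has diameter at least $\delta_k$. So there is a path in $\{h\ge h(w_0)\}$ which starts at $w_0$ and leaves $B(w_0,\delta_i)$. For $0<t<\delta_i$ let $w(t)$ be its first vertex at distance at least $t$ from $w_0$. This distance is at most $t+3\delta_N$. Hence the set of $t$ for which $w(t)$ lies in a given ball of radius $C\delta_l$ has length at most $C'\delta_l$. Averaging \eqref{e:chain} over $w=w(t)$ gives
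\[
h(w_0)-h_*\le C\sum_{l=i}^j\Big(2^{(j-l)\gamma_r}2^{i-l}\,\Theta(B(z,A\delta_i))\Big)^{1/r}\le C\Big(2^{(j-i)\gamma_r}\Theta(B(z,A\delta_i))\Big)^{1/r},
\]
because $\gamma_r>-1$. The same argument with $F_0$ bounds $h_*-h(w_0)$. This proves the first inequality.

For the second one, take $\varphi$ on $V_j$ from the capacity estimate for $B(z,5\delta_i)$, and let $\theta(y)$ be its oscillation on $V_j\cap B(y,6\delta_j)$. Then $\theta$ vanishes outside $B(z,16\delta_i)$, and $\sum_y\theta(y)^r\le C2^{-(j-i)\gamma_r}$ by \eqref{e:osc}. A path from $F_0$ to $F_1$ has diameter at least $2\delta_k\ge32\delta_i$. If it meets $B(z,4\delta_i)$, then $\varphi\circ\pi_j$ takes both values $0$ and $1$ on it, so the sum of $\theta$ over its image under $\pi_j$ is at least $1$. Integrating with respect to $\Pi$ gives $J_i(z)\le\sum_y\theta(y)J_j(y)$, and we apply H\"older's inequality.
\end{proof}

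Both $\omega_N(y)^p$ and $J_N(y)^{p'}$ are at most $C\mu(B(y,12\delta_N))$. The case $r=p$, $j=N$ of the lemma therefore gives, for $k+4\le i\le N$,
\begin{equation}\label{e:upper}
\omega_i(z)\le Cc_i^{-1/p}\mu(B(z,A\delta_i))^{1/p},\qquad J_i(z)\le Cc_i^{1/p}\mu(B(z,A\delta_i))^{1/p'}.
\end{equation}
For $r\ne p$ we set
\[
D(r)=p\,\frac{\gamma_r-\gamma_p}{r-p}-\gamma_p .
\]

\begin{lemma}\label{l:lower}
Let $r\in I\setminus\{p\}$, and let $\tau$ be either $r/p$ or $r'/p'$. If $k+4\le i\le i+n\le N$ and $\mu(B(z,3A\delta_i))\le M\mu(B(z,\delta_i))$, then
\[
\sum_{y\in V_{i+n}\cap B(z,A\delta_i)}\mu(B(y,A\delta_{i+n}))^\tau\ge c(M)\,2^{-n(\tau-1)D(r)}\mu(B(z,\delta_i))^\tau .
\]
The constants $A\ge2$ and $c(M)>0$ are uniform in $r$ in the sense of Lemma \ref{l:test}.
\end{lemma}

\begin{proof}
Let $T=\mu(B(z,\delta_i))$. From \eqref{e:power} and \eqref{e:upper},
\[
\omega_i(z)\ge c(M)c_i^{-1/p}T^{1/p},\qquad J_i(z)\ge c(M)c_i^{1/p}T^{1/p'}.
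\]
Insert these bounds on the left of \eqref{e:test}, and use \eqref{e:upper} at level $i+n$ on the right. It remains to note that $c_{i+n}/c_i=2^{n\gamma_p}$ and
\[
\Big(\frac rp-1\Big)D(r)=r\Big(\frac{\gamma_r}r-\frac{\gamma_p}p\Big),\qquad
\Big(\frac{r'}{p'}-1\Big)D(r)=-r'\Big(\frac{\gamma_r}r-\frac{\gamma_p}p\Big).\qedhere
\]
\end{proof}

The two values of $\tau$ lie on opposite sides of $1$. This will allow us to turn these lower bounds into upper bounds.

\subsection{A law of large numbers}

Assume now that $p$ is regular. Using Lemma \ref{l:beta}, choose a sequence $r\to p$ along which $C_r$ is bounded and $D(r)$ converges to some $D\in\mathbb R$. We fix a constant $A$ which works in Lemma \ref{l:lower} for the whole sequence, and put
\[
f_j(w)=-\log_2\mu(B(w,\delta_j)).
\]

We will use two elementary bounds. Let $\tau\in[1/2,2]$, $T=\mu(B(z,3A\delta_i))$, $Y\subset B(z,2A\delta_i)$ and
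\[
\Sigma(Y)=\sum_{y\in V_{i+n}}\mu(Y\cap B(y,A\delta_{i+n}))^\tau .
\]
Then
\begin{align}
\Sigma(Y)&\le C2^{nd_h|\tau-1|}\mu(Y)^\tau,\label{e:S1}\\
\Sigma(Y)&\le C\theta^{\tau-1}T\quad\text{if }\mu(B(w,\delta_{i+n}))^{\tau-1}\le\theta^{\tau-1}\text{ for all }w\in Y.\label{e:S2}
\end{align}
The first follows from bounded overlap and H\"older's inequality. For the second, if $\tau>1$ each set in the sum has measure at most $C\theta$. If $\tau<1$, at most $CT/\theta$ of these sets are nonempty, and we use H\"older's inequality again.

\begin{lemma}\label{l:spread}
Let $M\ge1$, $\eps>0$ and $\varsigma\in\{-1,1\}$. There are $c>0$ and arbitrarily large integers $n$ with the following property. If $k+4\le i\le N-n$ and $0<\mu(B(z,3A\delta_i))\le M\mu(B(z,\delta_i))$, then
\[
\mu\Big\{w\in B(z,2A\delta_i):\ \varsigma\Big(\frac{f_{i+n}(w)-f_i(z)}n-D\Big)<\eps\Big\}\ge c\,\mu(B(z,\delta_i)).
\]
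\end{lemma}

\begin{proof}
Normalize $\mu(B(z,\delta_i))=1$. Let $Y$ be the set in question and $Y'$ its complement in $B(z,2A\delta_i)$. Take $r$ far in our sequence, and the value of $\tau$ in Lemma \ref{l:lower} for which $\tau-1$ has sign $\varsigma$. Let $n=\lceil H/|\tau-1|\rceil$, where $H$ is a large constant. Then $n(\tau-1)(D(r)-D)$ is close to $0$, so
\[
\Sigma(Y)+\Sigma(Y')\ge\tfrac14c(M)2^{-n(\tau-1)D}.
\]
By \eqref{e:S2} with $\theta=2^{-n(D+\varsigma\eps)}$, we have $\Sigma(Y')\le CM2^{-H\eps}2^{-n(\tau-1)D}$. Choose $H$, depending only on $M$ and $\eps$, so that $CM2^{-H\eps}\le c(M)/8$. Since $n|\tau-1|\le H+1$, \eqref{e:S1} bounds $\mu(Y)$ from below independently of $r$.
\end{proof}

Thus a fixed proportion of the mass decays at a rate at least $D-\eps$, and a fixed proportion at a rate at most $D+\eps$. We now show that almost all of it decays at rate $D$. Averaging over scales to obtain a stationary process is an idea from \cite{Fur,HS}.

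\begin{proposition}\label{p:LLN}
For every $\eta>0$ there is $n_0$ such that, if $n\ge n_0$, $k+4\le i\le N-n$ and $T=\mu(B(z,3A\delta_i))>0$, then
\[
\mu\big\{w\in B(z,\delta_i):\ |f_{i+n}(w)+\log_2T-nD|>\eta n\big\}\le\eta T.
\]
\end{proposition}

\begin{proof}
Suppose that this fails along a sequence of data $(\mu,z,i,n)$ with $n\to\infty$, and normalize $T=1$. By pigeonholing, there are balls $U\subset U^+$ centered at $z$, with radii in $[\delta_i,2\delta_i]$ differing by $\delta_i/n$, such that $\mu(U^+\setminus U)\le1/n$. Let $\Delta_j=f_{j+1}-f_j\ge0$ for $j\ge i$, and $\Delta_j=0$ for $j<i$. If $w\in B(y,\delta_{j+2})$, then
\[
2^{\Delta_j(w)}\le\mu(B(y,2\delta_j))/\mu(B(y,\delta_{j+2})).
\]
Summing over a maximal $\delta_{j+2}$-separated subset of $U$ gives $\int_U2^{\Delta_j}d\mu\le C$. In the same way $\int_U2^{f_i}d\mu\le C$. Also $f_i\ge0$ on $U$.

\emph{The stationary process.} Give $w$ the law $\mu|_U$ and let $j$ be uniform in $\{i,\dots,i+n-1\}$. Let $P_n$ be the resulting law of $(\Delta_{j+l}(w))_{l\in\mathbb Z}$, a measure of mass at most $1$ on $[0,\infty)^{\mathbb Z}$. The coordinates have bounded exponential moments. Along a subsequence, $P_n$ therefore converges weakly to a measure $P$, which is shift invariant. Let $a_l^+$ be the mean of the coordinates with indices $0,\dots,l-1$, and $a_l^-$ the mean of those with indices $-l,\dots,-1$. By Birkhoff's theorem, $a_l^+$ and $a_l^-$ converge a.e. and in $L^1(P)$ to the \emph{same} limit $Z$.

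\emph{Identification of the limit.} We claim that $Z=D$ a.e. Fix $\eps>0$, $\varsigma=\pm1$, a large $M$, and an integer $b$ with $2^b\ge6A$. Let $l$ be large and such that $l-b$ is one of the integers of Lemma \ref{l:spread} for $(2^M,\eps,\varsigma)$. Consider the open event $F$ and the closed event $G$ which, in terms of $(w,j)$, are given by
\begin{align*}
F&:\quad f_{j+b}-f_{j-1}<M,\quad f_{j-l+1}-f_{j-l-1}<M,\quad \varsigma(a_l^--D)>3\eps,\\
G&:\quad |a_l^+-a_l^-|\ge\eps .
\end{align*}
Let $n$ be large, $i+\sqrt n\le j\le i+n-l$, and suppose that $(w,j)$ satisfies $F$, with $w\in U$. Apply Lemma \ref{l:spread} to $B(w,\delta_{j+b})$. We obtain a subset of $B(w,\delta_{j+1})\subset U^+$, of measure at least $c\mu(B(w,\delta_j))$, whose points $w'$ satisfy
\[
\varsigma\Big(\frac{f_{j+l}(w')-f_{j+b}(w)}{l-b}-D\Big)<\eps .
\]
Here $c$ does not depend on $l$. For every $t\le j$ we have $f_{t-1}(w)\le f_t(w')\le f_{t+1}(w)$. We use this for $t=j$ and $t=j-l$, together with the first two conditions in $F$. At $(w',j)$ it gives
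\[
\varsigma(a_l^+-D)\le\eps+O(1/l),\qquad \varsigma(a_l^--D)\ge3\eps-O(1/l).
\]
So $(w',j)$ satisfies $G$. For each $j$, choose a maximal $\delta_j$-separated family of such points $w$. The balls $B(w,\delta_j)$ cover the set where $F$ holds, and the balls $B(w,\delta_{j+1})$ are disjoint. Summing over $w$ and averaging over $j$ yields $P_n(G)\ge cP_n(F)-o(1)$. Hence $P(G)\ge cP(F)$.

As $l\to\infty$ we have $P(G)\to0$. On the other hand, by Markov's inequality,
\[
\liminf_lP(F)\ge P(\varsigma(Z-D)>3\eps)-C/M.
\]
Since $M$, $\eps$ and $\varsigma$ are arbitrary, the claim follows.

\emph{Conclusion.} For fixed $l$, the mean of $a_l^+$ over $j$ differs from $f_{i+n}/n$ by $O(l/n)$ in $L^1(U,\mu)$. By uniform integrability,
\[
\limsup_n\int_U\Big|\frac{f_{i+n}}n-D\Big|\,d\mu\le\int|a_l^+-D|\,dP.
\]
The right-hand side tends to $0$ as $l\to\infty$, which contradicts the choice of the data.
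\end{proof}

\subsection{Moment estimates and differentiability of the walk dimension}

\begin{theorem}\label{t:moments}
Let $p$ be regular. Then $\beta$ is differentiable at $p$. For every $\eps>0$ and every $r$ sufficiently close to $p$ there is $C$ such that all $p$-potentials satisfy
\begin{equation}\label{e:moments}
\sum_{y\in V_j}\omega_j(y)^r\le C2^{-(j-k)(\gamma_p+(r-p)\beta'_p-\eps|r-p|)},\qquad k\le j\le N.
\end{equation}
\end{theorem}

\begin{proof}
Let $S_j(\tau)=\sum_{y\in V_j}\mu(B(y,\delta_j))^\tau$. Enlarging the balls by a fixed factor, or changing $j$ by a bounded amount, changes this sum by a bounded factor.

Let $H$ be large, let $\tau\ne1$ be close to $1$, and let $n=\lceil H/|\tau-1|\rceil$. Split $B(z,\delta_i)$ into the exceptional set of Proposition \ref{p:LLN} and its complement. Applying \eqref{e:S1} to the former and \eqref{e:S2} to the latter gives
\[
\Sigma(B(z,\delta_i))\le C\Big(2^{(H+1)d_h}\eta^{1/2}+2^{(H+1)\eta}2^{-n(\tau-1)D}\Big)\mu(B(z,3A\delta_i))^\tau .
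\]
We take $\eta$ small in terms of $H$, and then $\tau$ so close to $1$ that $n\ge n_0$. Summing over $z\in V_i$, we get $S_{i+n}(\tau)\le C'2^{-n(\tau-1)D}S_i(\tau)$, with $C'$ independent of $H$. Choose $H$ with $C'\le2^{\eps H}$ and iterate. For all $\tau$ sufficiently close to $1$ this yields
\begin{equation}\label{e:Sj}
S_j(\tau)\le C(\tau)\,2^{-(j-k)((\tau-1)D-\eps|\tau-1|)}\mu(X)^\tau,\qquad k\le j\le N.
\end{equation}
The case $\tau=1$ is trivial.

Now let $r\ne p$ be any exponent close to $p$, not necessarily in our sequence. Some ball $B(z,\delta_{k+4})$ carries a fixed proportion of $\mu(X)$. Applying Lemma \ref{l:lower} to it gives $S_N(\tau)\ge c(r)2^{-(N-k)(\tau-1)D(r)}\mu(X)^\tau$ for $\tau=r/p$ and $\tau=r'/p'$. Comparing with \eqref{e:Sj} as $N\to\infty$, we obtain
\[
(\tau-1)(D(r)-D)\ge-\eps|\tau-1|
\]
for both signs of $\tau-1$. Thus $|D(r)-D|\le\eps$. So $D(r)\to D$ as $r\to p$, which means that $\beta'_p$ exists and
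\begin{equation}\label{e:D}
D=p\beta'_p-\gamma_p.
\end{equation}
Finally, $\sum_y\omega_j(y)^r\le Cc_j^{-r/p}S_j(r/p)$ for $j\ge k+4$, by \eqref{e:upper}. Together with \eqref{e:Sj}, \eqref{e:D} and $\mu(X)\le Cc_k$, this gives \eqref{e:moments}. For $j<k+4$ the sum is bounded.
\end{proof}

\subsection{Dimension of the energy measures}

\begin{theorem}\label{t:dimension}
Let $p$ be regular and $D_p=d_h-\beta_p+p\beta'_p$. There is a Borel set of Hausdorff dimension $D_p$ which carries all $p$-energy measures of all functions in $W^{1,p}$. These measures vanish on every Borel set of smaller dimension. In particular, if $q$ is regular and $D_q\ne D_p$, the $p$- and $q$-energy measures are mutually singular.
\end{theorem}

\begin{proof}
Fix $(k,x)$ and let $N\to\infty$ along a subsequence, so that $h\circ\pi_N\to\varphi_{k,x}$ weakly$^*$ and $2^{N\gamma_p}\mu\to\nu_{k,x}$ weakly. Since balls are open, \eqref{e:Sj} passes to the limit, with a constant depending on $k$. Use it for one $\tau>1$ and one $\tau<1$. Markov's inequality and the Borel-Cantelli lemma give
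\[
\lim_{R\to0}\frac{\log\nu_{k,x}(B(z,R))}{\log R}=D_p\quad\text{for }\nu_{k,x}\text{-a.e. }z.
\]
So $\nu_{k,x}$ is carried by a set of dimension at most $D_p$, and vanishes on sets of smaller dimension. Not all these measures are zero. It remains to show that a Borel set $Y$ which is null for all $\nu_{k,x}$ is null for all energy measures.

By \eqref{e:transfer}, an energy measure $\Gamma$ of $\varphi_{k,x}$ satisfies $\Gamma(O)\le C\nu_{k,x}(\overline O)$ for open $O$, hence $\Gamma\le C\nu_{k,x}$. A function $g$ in the span of the $\psi_{k,x}$ is a Lipschitz function of finitely many $\varphi_{k,x}$, so its energy measures vanish on $Y$. If $\Gamma$ is an energy measure of $f\in W^{1,p}$, passing to a further subsequence gives $\Gamma(Y)\le2^{p-1}\sup_\eps E_p(f-g,\eps)$. This is arbitrarily small by Lemma \ref{l:density}.
\end{proof}

\begin{remark}
On the standard carpet $W^{1,p}$ is the space $\mathcal F_p$ of \cite{MS}, by \cite[Theorem 1.4]{MS}. Applying that theorem in each cell shows that the self-similar energy measure of $f$ is at most a constant times any of its energy measures in our sense. So Theorem \ref{t:dimension} also holds for the self-similar energy measures.
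\end{remark}

\section{Intersections of the Sobolev spaces}

\subsection{Substitution of cutoff functions}

From now on we use the notation $\omega_j$ of \eqref{e:omega} for any tight cutoff $h$. The next lemma is a multiscale form of the substitution behind the submultiplicativity of combinatorial moduli, see \cite{BK}.

\begin{lemma}\label{l:subst}
Let $h$ be a tight $(k,x)$-cutoff on $V_N$. Let $\mathcal T$ be a set of pairs $(j,y)$, with $k+3\le j\le N$ and $y\in V_j$, such that the balls $B(y,\delta_j)$ cover $V_N$. For each pair let $\varphi_{j,y}$ be a $(j,y)$-cutoff on $V_N$. Then there is a $(k,x)$-cutoff $\varphi$ on $V_N$ such that, on every edge,
\[
|\nabla\varphi|\le\max_{(j,y)\in\mathcal T}\omega_j(y)|\nabla\varphi_{j,y}|.
\]
\end{lemma}

\begin{proof}
Use the right-hand side as the length of an edge, and consider a path from $B(x,\delta_k)$ to the complement of $B(x,8\delta_k)$. Its first vertex lies in some $B(y,\delta_j)$ with $(j,y)\in\mathcal T$. Follow the path until it leaves $B(y,8\delta_j)$. This piece has length at least $\omega_j(y)$. It lies in $B(y,12\delta_j)$, so $h$ changes by at most $\omega_j(y)$ along it. Repeat from its last vertex.

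The final incomplete piece has diameter less than $16\delta_j\le2\delta_k$. It therefore starts outside $B(x,6\delta_k)$, where $h=0$. Hence the path has length at least $1$. We take $\varphi=(1-\varrho)_+$, where $\varrho$ is the distance to $V_N\cap B(x,\delta_k)$ for these lengths.
\end{proof}

\subsection{Simultaneous cutoff functions}

For $p<q$ in $I$, let $\ell$ be the affine function with $\ell(p)=\beta_p$ and $\ell(q)=\beta_q$. We write
\[
\ell(r)-d_h=\alpha r-\sigma .
\]
Note that $\alpha\ge0$. The following is the key construction.

\begin{proposition}\label{p:cutoff}
Assume that $p$ and $q$ are regular, that $\beta>\ell$ on $(p,q)$, and that $\beta'_p>\alpha>\beta'_q$. There is $C$ such that for all $k\le N$ and $x\in V_k$ there is a $(k,x)$-cutoff $\varphi$ on $V_N$ with
\[
\E_{N,p}(\varphi)\le C2^{-(N-k)\gamma_p},\qquad \E_{N,q}(\varphi)\le C2^{-(N-k)\gamma_q}.
\]
\end{proposition}

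\begin{proof}
Let $L$ be a large number, to be chosen last. Define $\kappa(\lambda)=p$ for $\lambda\le1$ and $\kappa(\lambda)=q$ for $\lambda\ge2^L$, and let $\kappa$ be affine in $\log\lambda$ in between. Put
\[
\Phi(\lambda)=\exp\int_1^\lambda\kappa(t)\frac{dt}t,\qquad\Phi(0)=0.
\]
Then $\Phi(\lambda)\simeq\lambda^p+\lambda^q$, with constants depending on $L$. Since $\kappa$ is nondecreasing,
\begin{equation}\label{e:Phi}
\Phi(\lambda s)\le s^{\kappa(\lambda s)}\Phi(\lambda)\le\max(s^p,s^q)\Phi(\lambda)\qquad(\lambda,s>0).
\end{equation}
We will find $M$, independent of $N$, such that for every $(k,x)$ and $\lambda\ge0$ there is a $(k,x)$-cutoff $\varphi$ on $V_N$ with
\begin{equation}\label{e:cost}
\delta_N^\sigma\sum_e\Phi\big(\lambda2^{(N-k)\alpha}|\nabla\varphi|(e)\big)\le M\delta_k^\sigma\Phi(\lambda).
\end{equation}
The proposition is the case $\lambda=1$. The case $\lambda=0$ is trivial.

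\emph{The induction.} For a tight $(k,x)$-cutoff $h$, define the slopes and weights
\[
s_j(y)=2^{(j-k)\alpha}\omega_j(y),\qquad v_j=2^{-(j-k)\sigma}.
\]
We claim that there are $L$, $n\ge4$ and $C$ such that, whenever $N-k>n$ and $\lambda>0$, one can choose $h$ and $\mathcal T$ as in Lemma \ref{l:subst} with
\begin{equation}\label{e:step}
\sum_{(j,y)\in\mathcal T,\ j<N}v_j\Phi(\lambda s_j(y))\le\tfrac12\Phi(\lambda),\qquad
\sum_{(N,y)\in\mathcal T}v_N\Phi(\lambda s_N(y))\le C\Phi(\lambda).
\end{equation}
Granting this, we prove \eqref{e:cost} by downward induction on $k$. If $N-k\le n$, the indicator of $B(x,\delta_k)$ works for $M$ large. Otherwise apply Lemma \ref{l:subst}. For $j<N$ take $\varphi_{j,y}$ from the induction hypothesis with parameter $\lambda s_j(y)$, and for $j=N$ take $1_{\{y\}}$. The left-hand side of \eqref{e:cost} is then at most $(M/2+C')\delta_k^\sigma\Phi(\lambda)$, and it suffices to have $M\ge2C'$.

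We turn to the claim. By Theorem \ref{t:moments} and the inequalities $\beta'_p>\alpha>\beta'_q$, there is $\eta\in(0,(q-p)/6)$ such that the $p$-potentials satisfy
\begin{equation}\label{e:endp}
\sum_{j=k}^N\sum_{y\in V_j}v_js_j(y)^{p+3\eta}\le C,\qquad\sum_{y\in V_N}v_Ns_N(y)^p\le C,
\end{equation}
and the $q$-potentials satisfy
\begin{equation}\label{e:endq}
\sum_{j=k}^N\sum_{y\in V_j}v_js_j(y)^{q-3\eta}\le C,\qquad\sum_{y\in V_N}v_Ns_N(y)^q\le C.
\end{equation}
To \emph{stop} according to a condition on the slope means the following. For $z\in V_N$, let $j(z)$ be the first $j\in[k+3,N]$ for which $s_j(\pi_jz)$ satisfies the condition, or $N$ if there is none. Then $\mathcal T=\{(j(z),\pi_{j(z)}z):z\in V_N\}$.

Let $\Lambda\ge2\cdot8^\alpha$ be large, independently of $L$. We require $L$ to be so large that $\kappa$ changes by at most $\eta$ when its argument is multiplied by $2^\alpha\Lambda$.

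\emph{Case 1: $\kappa(\lambda)\le p+\eta$.} Take the $p$-potential and stop when the slope exceeds $\Lambda$. We have $s_{k+3}\le8^\alpha$. Also $s_{j+1}(\pi_{j+1}z)\le2^\alpha s_j(\pi_jz)$, because the corresponding balls are nested. So all slopes in $\mathcal T$ are at most $2^\alpha\Lambda$, and those with $j<N$ exceed $\Lambda$. For the latter, \eqref{e:Phi} gives
\[
\Phi(\lambda s)\le s^{p+2\eta}\Phi(\lambda)\le\Lambda^{-\eta}s^{p+3\eta}\Phi(\lambda).
\]
At level $N$ we have $\Phi(\lambda s)\le C(\Lambda)s^p\Phi(\lambda)$. Thus \eqref{e:endp} gives \eqref{e:step} for $\Lambda$ large.

\emph{Case 2: $\kappa(\lambda)\ge q-\eta$.} Take the $q$-potential and stop when the slope is less than $1/\Lambda$. Only boundedly many pairs at level $k+3$ have nonzero slope. Every pair of $\mathcal T$ at a later level has a predecessor $(j-1,\pi_{j-1}z)$ with slope at least $1/\Lambda$, and each predecessor serves boundedly many pairs. By \eqref{e:endq}, the pairs of $\mathcal T$ with nonzero slope therefore have total weight at most $C\Lambda^{q-3\eta}$. For $s<1/\Lambda$,
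\[
\Phi(\lambda s)\le\Phi(\lambda/\Lambda)\le\Lambda^{-q+2\eta}\Phi(\lambda).
\]
These pairs contribute at most $C\Lambda^{-\eta}\Phi(\lambda)\le\frac12\Phi(\lambda)$. The other pairs are at level $N$ and satisfy $\Phi(\lambda s)\le C(\Lambda)s^q\Phi(\lambda)$. Again \eqref{e:step} follows.

\emph{Case 3: $p+\eta<\kappa(\lambda)<q-\eta$.} Let $4\zeta>0$ be the minimum of $\beta-\ell$ on $[p+\eta,q-\eta]$. Fix $b\ge\max(1,\alpha)$ with $bp\ge d_h-\sigma+1$, and a finite $\zeta/b$-dense subset of this interval. Let $r$ be a point of this subset nearest to $\kappa(\lambda)$.

Take the function on $V_{k+n}$ given by the capacity estimate for the exponent $r$ and the ball $B(x,2\delta_k)$. Let $h$ be its composition with $\pi_{k+n}$, and let $\mathcal T=\{k+n\}\times V_{k+n}$. Then $h$ is a tight cutoff. By \eqref{e:osc}, if $n$ is large enough for the finitely many values of $r$,
\[
\sum_yv_{k+n}s_{k+n}(y)^r\le C2^{-n(\beta_r-\ell(r))}\le2^{-3n\zeta}.
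\]
At most $C2^{nd_h}$ slopes are nonzero. Those below $2^{-nb}$ contribute at most $C2^{-n}\Phi(\lambda)$ to \eqref{e:step}, by \eqref{e:Phi}. The others lie in $[2^{-nb},2^{nb}]$. If $L$ is large in terms of $n$, they satisfy $|\kappa(\lambda s)-r|\le2\zeta/b$, so that $\Phi(\lambda s)\le2^{2n\zeta}s^r\Phi(\lambda)$. The total is at most $(C2^{-n}+2^{-n\zeta})\Phi(\lambda)$. We fix $n$ to make this at most $\frac12\Phi(\lambda)$, and finally we fix $L$.
\end{proof}

\subsection{The chord criterion}

\begin{theorem}\label{t:chord}
Let $p<q$ belong to $I$, and let $\ell$ be the chord of $\beta$ over $[p,q]$, with slope $\alpha$.
\begin{enumerate}
\item If $\beta_r<\ell(r)$ for some $r\in(p,q)$, then $W^{1,p}\cap W^{1,q}$ contains only constants.
\item If $p$ and $q$ are regular, $\beta>\ell$ on $(p,q)$ and $\beta'_p>\alpha>\beta'_q$, then $W^{1,p}\cap W^{1,q}$ is dense in $W^{1,p}$ and in $W^{1,q}$. In this case the $p$- and $q$-energy measures are mutually singular.
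\end{enumerate}
\end{theorem}

\begin{proof}
For $f$ in the intersection, H\"older's inequality gives $E_r(f,\eps)\le C\eps^{\ell(r)-\beta_r}$. In case (i) this tends to $0$, and $f$ is constant by Lemma \ref{l:WM}. In case (ii), apply Lemma \ref{l:density}, for both exponents, to the cutoffs of Proposition \ref{p:cutoff}. The singularity follows from Theorem \ref{t:dimension}, since
\[
D_p>p\alpha-\gamma_p=\sigma=q\alpha-\gamma_q>D_q.\qedhere
\]
\end{proof}

The construction also reaches the Lipschitz class, under a geometric condition which replaces the $q$-potentials.

\begin{proposition}\label{p:lip}
Let $p$ be regular with $[p,\infty)\subset I$. Assume that $\beta'_p>1$ and that $\beta_r-r>\beta_p-p$ for all $r>p$. Assume also that there are $C$ and $\sigma'<p-\gamma_p$ such that every $(k,x)$ has a tight cutoff on $X$ with the following property: for all $j\ge k$, the numbers $2^{j-k}\omega_j(y)$, $y\in V_j$, are at most $C$, and at most $C2^{(j-k)\sigma'}$ of them exceed $1/2$. Then the Lipschitz functions in $W^{1,p}$ are dense in $W^{1,p}$.
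\end{proposition}

\begin{proof}
We repeat the proof of Proposition \ref{p:cutoff} with the line $\ell(r)=\beta_p+r-p$, so that $\alpha=1$ and $\sigma=p-\gamma_p$. Now $q$ is a large auxiliary number and $\eta\le1$. Cases 1 and 3 are unchanged.

In Case 2 we use the given cutoff and stop when the slope is at most $1/2$. Counting predecessors and using $\sigma'<\sigma$, the pairs with nonzero slope have total weight at most a constant $C'$ independent of $q$. The first sum in \eqref{e:step} is at most $C'2^{-q+2}\Phi(\lambda)$, which is small enough for $q$ large. The second is at most $C\Phi(\lambda)$, since the slopes are bounded. So \eqref{e:cost} holds.

In all three cases the slopes in $\mathcal T$ are bounded by a constant $C''\ge2^n$. Cases 1 and 3 occur only for $\lambda\le2^L$. In Case 2 the induction hypothesis is used only with parameters at most $\lambda/2$. The same induction therefore gives
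\[
\lambda2^{N-k}|\nabla\varphi|\le C''\max(\lambda,C''2^L).
\]
For $\lambda=1$, the limits $\varphi_{k,x}$ in Lemma \ref{l:density} are thus Lipschitz, and so are the $\psi_{k,x}$.
\end{proof}

To apply these results we only need to know that $\beta_r-r$ increases somewhere.

\begin{lemma}\label{l:pairs}
Assume that $I=(1,\infty)$ and that $\phi(r)=\beta_r-r$ is bounded. Let $\mathcal P$ be the set of regular $p$ such that $\phi'(p)>0$ and $\phi(r)>\phi(p)$ for all $r>p$.
\begin{enumerate}
\item If $\phi(p_0)<\liminf_{r\to\infty}\phi(r)$, then $\mathcal P\cap(p_0,\infty)$ has positive measure.
\item For $p\in\mathcal P$, the set of $q$ for which Theorem \ref{t:chord}(ii) applies is unbounded and has positive measure.
\end{enumerate}
\end{lemma}

\begin{proof}
A locally Lipschitz function maps null sets, and the set of its critical points, to null sets. For (i), and $t$ between $\phi(p_0)$ and $\liminf\phi$, consider the last point where $\phi=t$. For almost every $t$ it is regular and not critical, hence it belongs to $\mathcal P$. So $\phi(\mathcal P\cap(p_0,\infty))$ is not null.

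For (ii), the function $g(r)=(\phi(r)-\phi(p))/(r-p)$ is positive on $(p,\infty)$. It tends to $\phi'(p)$ at $p$ and to $0$ at infinity. For almost every $t\in(0,\phi'(p))$, the first point $q$ where $g=t$ is regular and satisfies $g'(q)<0$. Then $g>t$ on $(p,q)$ and $\phi'(p)>t>\phi'(q)$, which are the required conditions. Finally $q\to\infty$ as $t\to0$.
\end{proof}

\section{The Sierpi\'nski carpet and gasket}

\subsection{The Sierpi\'nski carpet}

Let $K\subset[0,1]^2$ be the standard carpet, $\phi(r)=\beta_r-r$ and $\sigma_0=\log_36$. We will show that $\phi$ stays below $d_h-\sigma_0=\log_3(4/3)$, and tends to this value at both ends of $(1,\infty)$. The first lemma uses the method of flows, as in \cite{BB}.

\begin{lemma}\label{l:flows}
For every $r>1$, $\ \log_34-r\le\phi(r)<\log_3(4/3)$.
\end{lemma}

\begin{proof}
The middle column at level $n$ has $2^n$ cells. Cutting along its left side gives $\rho_r\ge1/2$ in Example \ref{ex:carpet}, which is the lower bound. The upper bound amounts to $\rho_r<3^r/6$.

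Label the level $2$ subcells of a cell by pairs in $\{0,\dots,8\}^2$, and choose $i$ uniformly in $\{0,2,6,8\}$. To cross the cell from left to right, follow row $i$. To cross it from left to bottom, follow row $i$ up to $(i,i)$ and then go down column $i$. In both cases $36$ subcells are used, each with probability $1/4$. We modify both rules: with total probability $\eps$, the portion $(0,6),(1,6),(2,6)$ is replaced by $(0,6),(0,5),(1,5),(2,5),(2,6)$. For small $\eps$, the sum of the $r'$-th powers of the visiting probabilities becomes
\[
a=35\cdot4^{-r'}+(1/4-\eps)^{r'}+3\eps^{r'}<36\cdot4^{-r'}.
\]
By symmetry we have such a rule for every ordered pair of distinct sides. Entry and exit positions are uniform in $\{0,2,6,8\}$, so the crossings of consecutive cells can be coupled to match. Each subcell is again crossed between distinct sides.

Iterating, we obtain a random path of level $2n$ cells from the left side of $K$ to the right side. Let $J(w)$ be its expected number of visits to the cell $w$. By convexity, $\sum_wJ(w)^{r'}\le a^n$. If $u$ equals $0$ and $1$ on the two sides, summing its increments along the path and using H\"older's inequality shows that its energy is at least $ca^{-n(r-1)}$. Hence $\rho_r^2\le a^{r-1}<9^r/36$.
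\end{proof}

For large $r$ only short curves matter, and these stay close to straight segments at most scales, in the spirit of \cite{Jones}. The segments in carpets were classified in \cite{DT}; we include the argument that we need. Let $\widetilde K=K+\mathbb Z^2$, so that $3\widetilde K\subset\widetilde K$. In the next lemma distances are Euclidean.

\begin{lemma}\label{l:curves}
For every $\eps>0$ and every integer $\Lambda\ge1$ there is a closed $\mathbb Z^2$-periodic set $Y$, whose bounded parts have upper box dimension less than $\sigma_0+\eps$, with the following property. Every curve in $\widetilde K$ of length at most $\Lambda$, whose endpoints are at distance at least $1$, has length at least $1/2$ inside $Y$.
\end{lemma}

\begin{proof}
Let $Z$ be the union of the unit segments contained in $\widetilde K$. If $S$ is such a segment, the images of $3^iS$ in the torus avoid the square $(1/3,2/3)^2$. So the direction of $S$ is given by a primitive integer vector $(a,b)$, and $S$ lies on a line $bx-ay=t$. The form $bx-ay$ maps the square onto an open interval of length $(|a|+|b|)/3$ centered at $(b-a)/2$. Hence $|a|+|b|\le3$, and $3^it$ avoids this interval modulo $1$ for all $i\ge1$.

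If $|a|+|b|=1$, this says that $3t$ belongs to the middle third Cantor set modulo $1$. Otherwise $3^it$ stays within $1/6$ of the point $(b-a+1)/2$, which is fixed by multiplication by $3$ modulo $1$. Then $3t$ equals that point. It follows that $Z\cap[0,1]^2$ is covered by $C6^n$ squares of side $3^{-n}$.

Let $Y$ be the closure of the set of $z$ such that $\operatorname{dist}(3^iz,Z)\le3^{-n}$ for all but at most $n_1$ integers $i\ge0$. Split the ternary digits of such a point into blocks of length $n$. All but $n_1$ blocks can take at most $C6^n$ values. So the upper box dimension of $Y$ is at most $\sigma_0+n^{-1}\log_3C$, whatever $n_1$ is. We fix $n$ to make this less than $\sigma_0+\eps$. By compactness there is $\eta\in(0,3^{-n}/2)$ such that a segment of length at least $1$ within distance $\eta$ of $\widetilde K$ lies within distance $3^{-n}/2$ of $Z$.

Let $\chi:[0,\Lambda]\to\widetilde K$ be a curve as in the statement, parametrized by arc length and then constant. Let $v_i(t)$ be the mean of $\chi'$ on the triadic interval $I_i(t)$ of length $3^{-i}$ containing $t$. The integral of $\chi'$ over the union of the maximal triadic intervals with $|v_i|\le1/(4\Lambda)$ has norm at most $1/4$. So the complement $G$ of this union carries length at least $3/4$.

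Choose an integer $i_0$ with $3^{i_0}\ge4\Lambda$. For $l\ge1$, the distance on $I_i(t)$ between $\chi$ and its affine interpolation is at most
\[
\int_{I_i(t)}|v_{i+l}-v_i|+2\cdot3^{-i-l}.
\]
By orthogonality of martingale differences, $\sum_i\int_0^\Lambda|v_{i+l}-v_i|^2\le l\Lambda$. Fix $l$ large and apply Markov's inequality. For $t$ outside a set of measure $1/4$, this distance is at most $\eta3^{-i-i_0}$ for all but $C(\eta,\Lambda)$ values of $i$. If moreover $t\in G$, then for each of these $i$ the chord over $I_i(t)$, multiplied by $3^{i+i_0}$, has length at least $1$ and lies within $\eta$ of $\widetilde K$. Thus $\operatorname{dist}(3^{i+i_0}\chi(t),Z)\le3^{-n}$. With $n_1=i_0+C(\eta,\Lambda)$ we get $\chi(t)\in Y$.
\end{proof}

\begin{lemma}\label{l:infinity}
There is an absolute constant $C_0$ with the following property. For $\eps>0$ and an integer $\Lambda\ge1$, there is $C$ such that every $(k,x)$ has a tight cutoff on $K$ for which, for all $j\ge k$, the numbers $2^{j-k}\omega_j(y)$, $y\in V_j$, are at most $C_0$, and at most $C2^{(j-k)(\sigma_0+\eps)}$ of them exceed $C_0/\Lambda$. Moreover $\phi(r)\to\log_3(4/3)$ as $r\to\infty$.
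\end{lemma}

\begin{proof}
Choose $i\ge0$ with $3^{-i}\simeq\delta_k$, such that points at distance at least $5\delta_k$ are at Euclidean distance at least $3^{-i}$. Weight the Euclidean length of curves in $K$ by the density $3^i(2\cdot1_Y(3^iz)+1/\Lambda)$, and let $\varrho$ be the resulting distance to $B(x,\delta_k)$. By Lemma \ref{l:curves}, $\varrho\ge1$ outside $B(x,6\delta_k)$. So $h=(1-\varrho)_+$ is a tight cutoff. Following geodesics from $y$, we see that $\omega_j(y)\le C_02^{k-j}$, and that $\omega_j(y)\le C_02^{k-j}/\Lambda$ unless $B(y,12\delta_j)$ meets both $3^{-i}Y$ and $B(x,6\delta_k)$. The count follows from the dimension of $Y$.

For $n\ge3$ these cutoffs satisfy
\[
\sum_{y\in V_{k+n}}\omega_{k+n}(y)^r\le a:=C(C_02^{-n})^r\big(2^{n(\sigma_0+\eps)}+\Lambda^{-r}2^{nd_h}\big),
\]
with $C$ independent of $r$ and $n$. Applying Lemma \ref{l:subst} $l$ times produces $(k,x)$-cutoffs on $V_{k+ln}$ with $r$-energy at most $C'a^l$. For $k=5$ the Poincar\'e inequality bounds this energy from below by $c(r)2^{-ln\gamma_r}$. Letting $l\to\infty$ gives $2^{-n\gamma_r}\le a$. Take $\Lambda\ge2^{2/\eps}$ and $n=\lceil r/\eps\rceil$, so that $\Lambda^{-r}2^{nd_h}\le4$. Then
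\[
\liminf_{r\to\infty}(\gamma_r-r)\ge-\sigma_0-\eps-\eps\log_2C_0 .
\]
Let $\eps\to0$ and use the upper bound of Lemma \ref{l:flows}.
\end{proof}

\begin{theorem}\label{t:carpet}
On the standard Sierpi\'nski carpet the following hold.
\begin{enumerate}
\item There are $1<p_0<2<q_0<\infty$ such that, for $p<p_0$ and $q>q_0$, the space $W^{1,p}\cap W^{1,q}$ contains only constants. For $p<p_0$, every Lipschitz function in $W^{1,p}$ is constant.
\item There is an unbounded set $\mathcal P\subset(1,\infty)$ of positive measure such that, for $p\in\mathcal P$, the Lipschitz functions in $W^{1,p}$ are dense in $W^{1,p}$.
\item For each $p\in\mathcal P$ there is an unbounded set of $q>p$, of positive measure, for which $W^{1,p}\cap W^{1,q}$ is dense in both spaces, while the $p$- and $q$-energy measures are mutually singular.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{l:flows} and \ref{l:infinity}, $\phi>\phi(2)$ near $1$ and near infinity. So Theorem \ref{t:chord}(i) applies with $r=2$. If $p<p_0$ and $f\in W^{1,p}$ is Lipschitz, then $E_2(f,\eps)\le C\eps^{\phi(p)-\phi(2)}\to0$, and $f$ is constant. This proves (i).

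Let $\mathcal P$ be as in Lemma \ref{l:pairs}. It has positive measure in every half-line, and (iii) follows from that lemma. For $p\in\mathcal P$ we have $p-\gamma_p=d_h-\phi(p)>\sigma_0$. Hence Lemma \ref{l:infinity}, with $\Lambda\ge2C_0$ and $\eps$ small, provides the cutoffs required by Proposition \ref{p:lip}. This proves (ii).
\end{proof}

\subsection{The Sierpi\'nski gasket}

On the gasket the construction can be made explicit, and it applies to $p=2$. For $\xi\in\mathbb R^3$ modulo constants, let $|\xi|^2=\sum_{i<j}(\xi_i-\xi_j)^2$. For a cell $w$ of level $n$, let $\xi_w(f)$ be $2^n$ times the triple of values of $f$ at the vertices of $w$. The standard Dirichlet form is the increasing limit
\[
\E(f)=\lim_{n\to\infty}\E^{(n)}(f),\qquad\E^{(n)}(f)=\Big(\frac5{12}\Big)^n\sum_{|w|=n}|\xi_w(f)|^2 .
\]
Its domain is $W^{1,2}$, with an equivalent norm \cite{Jonsson}.

Given values $a,b,c$ at the vertices of a cell, the \emph{rule with parameter $t$} assigns the value $\frac{1-t}2(a+b)+tc$ to the midpoint of the side carrying $a$ and $b$, and similarly for the other sides. It is the harmonic extension for $t=1/5$ and the affine one for $t=0$. It gives $\xi_{wi}=M_i(t)\xi_w$ for $i=1,2,3$, where $M_i(t)$ has the eigenvalue $1+t$ on the $i$-th coordinate vector and $1-3t$ on the orthogonal direction. We set
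\[
t(r)=\tfrac15\text{ on }[2,\tfrac94],\qquad\tfrac16\text{ on }(\tfrac94,3],\qquad\tfrac18\text{ on }(3,4],\qquad\tfrac2{5r}\text{ on }(4,\infty).
\]

\begin{lemma}\label{l:matrices}
There is $c>0$ such that for $r\ge2$ and $|\xi|=1$,
\[
\frac5{12}\sum_{i=1}^3|M_i(t(r))\xi|^r\le1-c\min(1,r-2),\qquad\big|\log|M_i(t(r))\xi|\big|\le\frac3r.
\]
\end{lemma}

\begin{proof}
We have $|M_i(t)\xi|^2=1-2t+5t^2+4t(1-t)x_i$, where $x_i=\cos(\vartheta+2\pi i/3)$ for some $\vartheta$. The $x_i$ are the roots of $4x^3-3x=v$, with $v=\cos3\vartheta$. For a smooth function $g$, the derivative of $\sum_ig(x_i)$ in $v$ is one quarter of the second divided difference of $g'$ at $x_1,x_2,x_3$. It thus has the sign of $g'''$ if that sign is constant. So $\sum_i|M_i(t)\xi|^r$ is maximal at $v=-1$ if $r\le4$, and at $v=1$ if $r\ge4$.

For $r\le4$ the maximum is $2(1+3t^2)^{r/2}+(1-3t)^r$, which is convex in $r$. At the endpoints of the three intervals it has the following upper bounds.
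\[
\begin{array}{c|cc|cc|cc}
(t,r)&(\frac15,2)&(\frac15,\frac94)&(\frac16,\frac94)&(\frac16,3)&(\frac18,3)&(\frac18,4)\\[2pt]\hline
\text{bound}&2.4&2.3993&2.3987&2.3802&2.3865&2.3445
\end{array}
\]
For $r>4$ the maximum is $(1+t)^r+2(1-4t+7t^2)^{r/2}$. Taylor's formula gives
\[
e^{-4t}-(1-4t+7t^2)\ge t^2\big(1-\tfrac{32}3t+\tfrac{32}3t^2-\tfrac{128}{15}t^3\big)\ge0\quad\text{for }0\le t\le\tfrac1{10}.
\]
So the maximum is at most $e^{2/5}+2e^{-4/5}<2.391$. This proves the first inequality. The second follows from $t(r)\le1/(2r)$ and from $-\log(1-3t)\le5t$ for $0\le t\le1/5$.
\end{proof}

\begin{theorem}\label{t:gasket}
On the Sierpi\'nski gasket the following hold.
\begin{enumerate}
\item The Euclidean Lipschitz functions of finite energy are dense in the domain of the standard Dirichlet form.
\item There is an unbounded set of $q>2$, of positive measure, for which $W^{1,2}\cap W^{1,q}$ is dense in both spaces.
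\end{enumerate}
\end{theorem}

\begin{proof}
For small $\eps>0$ and $0\le\lambda<1$, let $\Phi(\lambda)=\lambda^2(1-\lambda^\eps)^{-1/\eps}$. For $x<0$ let
\[
r(x)=\frac d{dx}\log\Phi(e^x)=2+\frac1{e^{-\eps x}-1},\qquad\text{so that}\quad\frac{dr}{dx}=\eps(r-2)(r-1).
\]
Assume $e^{6\eps}<2$ and $|y|\le3/r(x)$. The differential equation shows that $x+y<0$ and $r(x+y)-2\le2(r(x)-2)$. Taylor's formula then gives
\[
\log\Phi(e^{x+y})\le\log\Phi(e^x)+r(x)y+18\eps\min(1,r(x)-2).
\]
Fix $\eps$ with, in addition, $18\eps\le c$. By Lemma \ref{l:matrices}, if $0<|\xi|<1$ and $t=t(r(\log|\xi|))$, then $|M_i(t)\xi|<1$ and
\begin{equation}\label{e:super}
\frac5{12}\sum_{i=1}^3\Phi(|M_i(t)\xi|)\le\Phi(|\xi|).
\end{equation}

Let $f$ have finite energy, let $n\ge0$, and let $H>\max_{|w|=n}|\xi_w(f)|$. Keep the values of $f$ at the vertices of level $n$. Extend them level by level, using in each cell $w$ the rule with parameter $t(r(\log(|\xi_w|/H)))$, or the constant extension if $\xi_w=0$. Then $|\xi_w|<H$ for all cells of level at least $n$. So the values extend to a Lipschitz function $f_{n,H}$ on the gasket. Since $\Phi(\lambda)\ge\lambda^2$, \eqref{e:super} gives
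\[
\E(f_{n,H})\le H^2\Big(\frac5{12}\Big)^n\sum_{|w|=n}\Phi\big(|\xi_w(f)|/H\big),
\]
and the right-hand side tends to $\E^{(n)}(f)$ as $H\to\infty$. Let $f_n$ be the piecewise harmonic function with the same values at level $n$. Then
\[
\E(f_{n,H}-f_n)=\E(f_{n,H})-\E^{(n)}(f),\qquad\E(f-f_n)=\E(f)-\E^{(n)}(f).
\]
All these functions agree at the vertices of level $0$, so convergence in energy implies uniform convergence. Letting $H\to\infty$ and then $n\to\infty$ proves (i).

For (ii), fix $r>2$ and extend non-constant boundary values by the rule $t(r)$ in every cell. Comparing the resulting discrete $r$-energies with the lower bound given by the Poincar\'e inequality, we get
\[
2^{r-\gamma_r}\le\tfrac{12}5\big(1-c\min(1,r-2)\big).
\]
Since $2^{2-\gamma_2}=12/5$, the function $\phi(r)=\beta_r-r$ satisfies $\phi(r)\ge\phi(2)+c\min(1,r-2)$. Moreover $0\le\phi\le d_h-1$, as one sees by testing with a Lipschitz function and by H\"older's inequality along a geodesic. By Example \ref{ex:gasket} the exponent $2$ is regular. Hence $2\in\mathcal P$, and Lemma \ref{l:pairs}(ii) applies.
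\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AA} R. Anttila and R. Anttila, \emph{One-dimensional Dirichlet forms with prescribed H\"older regularity}, arXiv:2609.12186.
\bibitem{AES} R. Anttila, S. Eriksson-Bique and R. Shimizu, \emph{Construction of self-similar energy forms and singularity of Sobolev spaces on Laakso-type fractal spaces}, preprint, 2025.
\bibitem{BB} M. T. Barlow and R. F. Bass, \emph{On the resistance of the Sierpi\'nski carpet}, Proc. Roy. Soc. London Ser. A 431 (1990).
\bibitem{Bau} F. Baudoin, \emph{Korevaar-Schoen-Sobolev spaces and critical exponents in metric measure spaces}, Ann. Fenn. Math. 49 (2024).
\bibitem{BC} F. Baudoin and L. Chen, \emph{Sobolev spaces and Poincar\'e inequalities on the Vicsek fractal}, Ann. Fenn. Math. 48 (2023).
\bibitem{BCY} F. Baudoin, L. Chen and M. Yang, \emph{Korevaar-Schoen and heat kernel characterizations of Sobolev and BV spaces on local trees}, arXiv:2505.10177.
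\bibitem{BK} M. Bourdon and B. Kleiner, \emph{Combinatorial modulus, the combinatorial Loewner property, and Coxeter groups}, Groups Geom. Dyn. 7 (2013).
\bibitem{CGQ} S. Cao, Q. Gu and H. Qiu, \emph{$p$-energies on p.c.f. self-similar sets}, Adv. Math. 405 (2022).
\bibitem{CS} T. Coulhon and L. Saloff-Coste, \emph{Vari\'et\'es riemanniennes isom\'etriques \`a l'infini}, Rev. Mat. Iberoamericana 11 (1995).
\bibitem{DT} E. Durand-Cartagena and J. T. Tyson, \emph{Rectifiable curves in Sierpi\'nski carpets}, Indiana Univ. Math. J. 60 (2011).
\bibitem{Fur} H. Furstenberg, \emph{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems 28 (2008).
\bibitem{HK} J. Heinonen and P. Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. 181 (1998).
\bibitem{HPS} P. E. Herman, R. Peirone and R. S. Strichartz, \emph{$p$-energy and $p$-harmonic functions on Sierpinski gasket type fractals}, Potential Anal. 20 (2004).
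\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. 175 (2012).
\bibitem{Jones} P. W. Jones, \emph{Rectifiable sets and the traveling salesman problem}, Invent. Math. 102 (1990).
\bibitem{Jonsson} A. Jonsson, \emph{Brownian motion on fractals and function spaces}, Math. Z. 222 (1996).
\bibitem{KS} N. Kajino and R. Shimizu, \emph{$p$-Energy forms on fractals: recent progress}, preprint, 2025.
\bibitem{Kig} J. Kigami, \emph{Conductive homogeneity of compact metric spaces and construction of $p$-energy}, Mem. Eur. Math. Soc. 5 (2023).
\bibitem{KoS} N. J. Korevaar and R. M. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993).
\bibitem{Kus} S. Kusuoka, \emph{Dirichlet forms on fractals and products of random matrices}, Publ. Res. Inst. Math. Sci. 25 (1989).
\bibitem{Mur} M. Murugan, \emph{Poincar\'e inequalities on generalized Sierpi\'nski carpets}, arXiv:2612.16067.
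\bibitem{MS} M. Murugan and R. Shimizu, \emph{First-order Sobolev spaces, self-similar energies and energy measures on the Sierpi\'nski carpet}, arXiv:2308.06232.
\bibitem{Yan} M. Yang, \emph{On the dichotomy of $p$-walk dimensions on metric measure spaces II}, arXiv:2611.02422.
\end{thebibliography}

\end{document}
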